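\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}

\begin{document}

\title{The $X(3872)$ channel of the four-body Bethe-Salpeter equation\\ without an amplitude ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the rainbow-ladder four-body Bethe-Salpeter equation for axialvector $cq\bar q\bar c$ and $cs\bar s\bar c$ states, keeping all Dirac and colour tensors and the full momentum dependence. We determine the continuous spectrum of its kernel exactly. The equation always has a pure $D\bar D^*$ solution at $M=m_D+m_{D^*}$. For the input that led to the numerical estimates $3916(74)$~MeV and $4068(61)$~MeV, this gives $3870$~MeV and $4080$~MeV. The solution is the two-meson threshold, and the colour-singlet $D\bar D^*$ ladder on its own has no bound state. We construct a compact kernel that is free of the continuum. For heavy quarks and a zero-momentum gluon we solve the complete equation in closed form. Whether there is also a pole near the $D\bar D^*$ threshold at physical quark masses remains open.
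\end{abstract}

\maketitle

\section{Introduction}

More than two decades after its discovery by Belle~\cite{Belle}, the $X(3872)$ is still the benchmark for theories of exotic hadrons. It has $J^{PC}=1^{++}$~\cite{LHCb} and sits almost exactly at the $D^0\bar D^{*0}$ threshold. Its four valence quarks could be grouped into two heavy-light mesons~\cite{Guo}, into a charmonium and a light meson~\cite{Voloshin}, or into a diquark and an antidiquark~\cite{Esposito}. Effective theories describe the state accurately once they are matched to data~\cite{Ji,Alasiri}, and a candidate has been seen on the lattice~\cite{Padmanath}.

Dyson-Schwinger and Bethe-Salpeter equations (DSEs, BSEs) offer a continuum approach in which the clustering is an output. The four-body BSE was solved for light scalar mesons in Ref.~\cite{EFH}. Wallbott, Eichmann and Fischer~\cite{WEF} extended it to the $X(3872)$ channel. They obtained $3916(74)$~MeV for $cq\bar q\bar c$ and $4068(61)$~MeV for $cs\bar s\bar c$, and found that the $D\bar D^*$ component essentially fixes these masses. Further channels followed in Ref.~\cite{WEF2}. The latest values known to us are $3.89(4)$~GeV and $3.98(4)$~GeV~\cite{HEF}. For open flavour, repulsive colour components were later found to shift masses by hundreds of MeV~\cite{HEF2}.

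All of these heavy-light calculations keep a few of the $768\times2$ Dirac-colour tensors, with dressing functions that depend on one of nine variables. They identify a state by the condition that the largest eigenvalue of the kernel equals one.

Here we remove both restrictions and treat the equation analytically. We find its $D\bar D^*$ solution with no extrapolation or fit, and we show that the eigenvalue condition is met whether or not a four-quark state exists. We do not obtain a pole position for the physical $X(3872)$.

Our tools come from nonrelativistic few-body theory: the Hunziker--van Winter--Zhislin theorem and the connected equations associated with it~\cite{HVZ}, its algebraic form~\cite{GI}, and the shift argument of Combes and Thomas~\cite{CT}. The need to resum disconnected graphs is well known, also in the covariant problem~\cite{Yakubovsky,KK,Heupel}. To our knowledge, the spectrum of the covariant four-quark kernel, its consequences for the published masses and the closed-form solution are new.

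Section~\ref{sec:setup} defines the kernel and constructs its two-meson amplitudes. The results are in Sec.~\ref{sec:results} and our conclusions in Sec.~\ref{sec:concl}. The longer proofs are given in an appendix.

\section{The four-quark kernel in the DSE/BSE approach}\label{sec:setup}

\subsection{Four-body equation}

We label the constituents $(1,2,3,4)=(c,q,\bar q,\bar c)$. In the rest frame of a state of mass $M$ their Euclidean momenta are
\begin{equation}
p_i=\ell_i+iE_ie_4,\qquad E_i=\sigma_iM,
\end{equation}
with real $\ell_i$, $\sum_i\ell_i=0$ and $\sum_i\sigma_i=1$. We write $\sigma_{ij}=\sigma_i+\sigma_j$. Normalisable amplitudes belong to
\begin{equation}
\mathcal H=L^2(\mathbb R^{12})\otimes\mathbb C^{256}\otimes\mathbb C^2,
\end{equation}
whose factors describe the relative momenta, the Dirac indices and the two colour singlets. The $J^P=1^+$ subspace is the one spanned by the complete basis of Ref.~\cite{WEF}.

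After charge-conjugating the antiquark lines, every pair interacts through an operator $k_{ij}=D_{ij}S_iS_j$. Here $S_i$ is the dressed quark propagator and
\begin{equation}
D_{ij}\Phi=\int\!\frac{d^4g}{(2\pi)^4}\,\mathcal D^{\mu\nu}(g)\,\gamma_i^\mu\gamma_j^\nu\,\Phi(\ell_i+g,\ell_j-g).
\end{equation}
The effective gluon $\mathcal D^{\mu\nu}$ includes the factor $C_F=4/3$, so that the meson BSE reads $\phi=k_{ij}\phi$. With the colour operators $c_{ij}=-T_i\cdot T_j/C_F$, the four-body BSE is~\cite{HW,KK,WEF}
\begin{equation}\label{eq:bse}
\Gamma=\K\,\Gamma,\qquad \K=\sum_{a=12,13,14}\left(c_a\Sigma_a-c_a^2\,\Pi_a\right).
\end{equation}
Here $\Sigma_a=k_a+k_{a'}$ and $\Pi_a=k_ak_{a'}$, and $a'$ is the pair complementary to $a$. The terms $\Pi_a$ remove double counting.

We make two assumptions.
\begin{itemize}
\item[(A1)] $\mathcal D^{\mu\nu}$ is integrable. Its Fourier transform is then bounded and vanishes at infinity.
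\item[(A2)] For $|E|\le\Delta_i$, with some $\Delta_i>E_i$, the propagator $S_i(\ell+iEe_4)$ is continuous, is analytic in $\ell_4+iE$, and vanishes uniformly as $|\ell|\to\infty$.
\end{itemize}
The first holds for the Maris-Tandy interaction~\cite{MT} of Refs.~\cite{WEF,HEF} with any cutoff on the gluon momentum. The second says that the contour avoids the quark singularities, as it must in a direct numerical solution. Together they make $\K$ a bounded operator.

At fixed pair momentum, $k_{ij}$ is the product of a decaying function of the relative position and a decaying function of the relative momentum. It is therefore compact. For a pair at rest, its eigenvalues $\lambda(E)$ depend only on $E=E_i+E_j$ (see the appendix), and a meson mass satisfies $\lambda(m)=1$. We take these masses from Table~\ref{tab:input}. When quoting crossing points and slopes we also use that the leading pseudoscalar and vector eigenvalues are real and increasing, as in the standard two-body solutions.

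\begin{table}[t]
\begin{tabular}{cc|cc|cc}
Ref. & & $m_{PS}$ & $m_V$ & $m_S$ & $m_A$\\ \hline\hline
\cite{WEF} & $q\bar q$ & 138 & 732 & & \\
 & $c\bar q$ & 1802 & 2068 & 2532 & 2572\\
 & $c\bar s$ & 1911 & 2169 & 2627 & 2666\\
 & $c\bar c$ & 2792 & & & \\ \hline
\cite{HEF} & $q\bar q$ & 137 & & & \\
 & $s\bar s$ & 698 & & & \\
 & $c\bar q$ & 1860 & 2011 & & \\
 & $c\bar s$ & 1937 & 2124 & 2523 & 2543\\
 & $c\bar c$ & 2803 & & &
\end{tabular}
\caption{Published rainbow-ladder masses used below (central values in MeV): pseudoscalar and vector mesons, and the associated scalar and axialvector diquarks.}\label{tab:input}
\end{table}

\subsection{Colour structure}

On overall singlets $\sum_iT_i=0$. This implies $c_a=c_{a'}$, which was used in Eq.~\eqref{eq:bse}, and
\begin{equation}\label{eq:sum}
c_{12}+c_{13}+c_{14}=1.
\end{equation}
Let $\mC_{11}$ and $\mC_{11}'$ be the normalised singlet-singlet tensors in the $(13)(24)$ and $(14)(23)$ topologies. Their overlap is $1/3$, and $\mC_{88}=(\mC_{11}-3\mC_{11}')/\sqrt8$ completes $\mC_{11}$ to an orthonormal basis. A $q\bar q$ pair has $c=1$ in the singlet and $c=-1/8$ in the octet. Hence $c_{13}=\mathrm{diag}(1,-\tfrac18)$ and
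\begin{equation}\label{eq:colour}
c_{14}=\begin{pmatrix}0&-\frac1{\sqrt8}\\-\frac1{\sqrt8}&\frac78\end{pmatrix},\qquad
c_{12}=\begin{pmatrix}0&\frac1{\sqrt8}\\\frac1{\sqrt8}&\frac14\end{pmatrix}.
\end{equation}
The eigenvalues of $c_{12}$ are $1/2$ for $\mathbf{\bar3}\otimes\mathbf3$ and $-1/4$ for $\mathbf6\otimes\mathbf{\bar6}$. The squares are
\begin{equation}\label{eq:squares}
c_{a}^2=\tfrac78c_{a}+\tfrac18\quad(a=13,14),\qquad c_{12}^2=\tfrac14c_{12}+\tfrac18 .
\end{equation}
The colour blocks of $L=1-\K$ follow:
\begin{align}
L_{11}&=(1-k_{13})(1-k_{24})+\tfrac18(\Pi_{12}+\Pi_{14}),\label{eq:L11}\\
L_{18}&=L_{81}=W/\sqrt8,\nonumber\\
L_{88}&=1+\tfrac18\Sigma_{13}-\tfrac78\Sigma_{14}-\tfrac14\Sigma_{12}\nonumber\\
&\quad+\tfrac1{64}\Pi_{13}+\tfrac{57}{64}\Pi_{14}+\tfrac3{16}\Pi_{12},\nonumber
\end{align}
where $W=\Sigma_{14}-\Sigma_{12}-\tfrac78\Pi_{14}+\tfrac14\Pi_{12}$.

\subsection{Two-meson amplitudes}\label{sec:weyl}

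In the heavy-light topology we use the momenta
\begin{equation}
Q=\ell_1+\ell_3,\quad u=\tfrac12(\ell_1-\ell_3),\quad v=\tfrac12(\ell_2-\ell_4).
\end{equation}
They are conjugate to the distance $R$ between the pairs and to $r=x_1-x_3$ and $r'=x_2-x_4$. Let $\phi(u)$ and $\chi(v)$ be normalised eigenvectors of $k_{13}$ and $k_{24}$ at $Q=0$, with eigenvalues $\lambda$ and $\lambda'$. For a normalised function $F$ of compact support, define the unit vectors
\begin{equation}\label{eq:weyl}
\Gamma_n=n^2F(nQ)\,\phi(u)\,\chi(v)\,\mC_{11}.
\end{equation}
They describe two mesons at a distance of order $n$. We now show that
\begin{equation}\label{eq:lc}
\|(\K-\lambda_c)\Gamma_n\|\to0,\quad \lambda_c=1-(1-\lambda)(1-\lambda')
\end{equation}
as $n\to\infty$, so that $\lambda_c$ lies in the spectrum of the complete kernel.

The operators $k_{13}$ and $k_{24}$ conserve $Q$, and by (A2) they are norm-continuous in $Q$. The support of $F(nQ)$ shrinks to $Q=0$, and $c_{13}\mC_{11}=\mC_{11}$. The term $a=13$ in Eq.~\eqref{eq:bse} therefore gives $\lambda_c\Gamma_n+o(1)$.

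Next consider a gluon exchanged between the mesons, say $k_{12}$. By the same continuity, $S_1S_2\Gamma_n=n^2F(nQ)\,\Phi(u,v)+o(1)$ with a fixed square-integrable $\Phi$. In position space $D_{12}$ multiplies by a matrix $\hat D(x_1-x_2)$, where $x_1-x_2=R+(r-r')/2$. After rescaling $R$, the quantity $\|k_{12}\Gamma_n\|^2$ is bounded, up to $o(1)$, by
\begin{equation}
\int_{R,r,r'}\big\|\hat D\big(nR+\tfrac{r-r'}2\big)\big\|^2\,|\hat F(R)|^2\,|\hat\Phi(r,r')|^2 .
\end{equation}
This tends to zero by (A1) and dominated convergence. The same holds for $k_{34}$, $k_{14}$ and $k_{23}$, and by boundedness for $\Pi_{12}$ and $\Pi_{14}$. This proves Eq.~\eqref{eq:lc}.

The proof also applies to the $(14)(23)$ topology, with $\mC_{11}'$ in place of $\mC_{11}$. If $\lambda=1$, then $\chi$ need not be an eigenvector, because $(1-k_a)(1-k_{a'})\phi\chi=0$ for every $\chi$.

The amplitudes can be given the quantum numbers of the $X(3872)$:
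\begin{itemize}
\item In $(13)(24)$, take one pair pseudoscalar, the other vector, and $F$ rotationally invariant.
\item In $(14)(23)$, take one pair $0^{-+}$, the other $0^{++}$, and $F$ a $p$ wave in $\vec Q$.
\end{itemize}
Both choices have $J^P=1^+$. Charge conjugation preserves the contour when $\sigma_1=\sigma_4$ and $\sigma_2=\sigma_3$, as in Ref.~\cite{WEF}. The second amplitude then has $C=+$. To the first we add its charge conjugate, which has the same $\lambda_c$ and is orthogonal to it because the spin of the pair $(13)$ differs. For other partitionings our statements refer to $J^P=1^+$.

\section{Results}\label{sec:results}

Results 1--4 hold for any quark masses and any interaction obeying (A1) and (A2). Result 5 concerns a solvable limit. For a division $\beta$ of the four quarks into clusters, $\K_\beta$ denotes the kernel with every $k_{ij}$ between different clusters set to zero. By the continuum we mean the essential spectrum, i.e.\ the values $z$ for which $z-\K$ is not a Fredholm operator.

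\medskip
\textbf{Result 1.} \emph{The continuum of $\K$ is the union of the spectra of the seven two-cluster kernels $\K_\beta$. The topology $aa'$ contributes exactly the numbers}
\begin{equation}\label{eq:ess}
1-(1-c\lambda)(1-c\lambda'),
\end{equation}
\emph{where $c$ is an eigenvalue of $c_a$, and $\lambda$, $\lambda'$ are spectral values of $k_a$, $k_{a'}$ at opposite real pair momenta $\pm Q$.}

The proof is in the appendix. Since Eq.~\eqref{eq:ess} contains only two-body quantities, it is blind to the force between the clusters.

A published observation is consistent with this result. In the light scalar system, the largest eigenvalue became nearly constant and close to one as soon as the dependence on the pair momenta was resolved~\cite{EFH}. There Eq.~\eqref{eq:lc} gives $1-[1-\lambda_\pi(M/2)]^2$, which behaves in this way because the pion is almost massless.

\medskip
\textbf{Result 2.} \emph{For $\sigma_{13}=\xi\equiv m_D/(m_D+m_{D^*})$, the complete equation has a pure $D\bar D^*$ solution, in the sense $\|(1-\K)\Gamma_n\|\to0$, at}
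\begin{equation}\label{eq:mass}
M_{\rm th}=m_D+m_{D^*}.
\end{equation}
\emph{If the colour is restricted to $\mC_{11}$ between all gluon exchanges, the equation has no normalisable solution at any $M$.}

The first statement follows from Eq.~\eqref{eq:lc}, which gives the $D\bar D^*$ curve
\begin{equation}\label{eq:curve}
\lambda_c(M)=1-[1-\lambda_D(\sigma_{13}M)]\,[1-\lambda_{D^*}(\sigma_{24}M)].
\end{equation}
For $\sigma_{13}=\xi$, the choice of Ref.~\cite{HEF}, both brackets vanish at $M_{\rm th}$. The input of Ref.~\cite{WEF} yields
\begin{equation}
M_{\rm th}^{cq\bar q\bar c}=3870~\text{MeV},\quad M_{\rm th}^{cs\bar s\bar c}=4080~\text{MeV},
\end{equation}
with no uncertainty beyond that of the meson masses.

For the second statement, the restriction replaces each $c_a$ by its upper left entry, which vanishes for $a=12$ and $a=14$. The same cancellation is familiar from quark models~\cite{WI}. The BSE becomes
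\begin{equation}\label{eq:free}
(1-k_{13})(1-k_{24})\,\Gamma=0
\end{equation}
and holds separately for almost every $Q$. At fixed $\vec Q$, the two-body operators are compact and analytic in $Q_4$ in a strip. Their norms vanish as $|Q_4|\to\infty$, since at least one quark of each pair then carries a large momentum. By the analytic Fredholm theorem~\cite{RS}, both factors are invertible except at isolated values of $Q_4$. Hence $\Gamma=0$ almost everywhere.

If one instead projects the finished kernel onto $\mC_{11}$, one obtains $L_{11}$ of Eq.~\eqref{eq:L11}. The curve~\eqref{eq:curve} is still in the spectrum, by the same proof, but there is an extra term. To identify it, we eliminate the octet component of the complete equation, wherever $L_{88}$ is invertible:
\begin{equation}
\begin{split}
&(1-k_{13})(1-k_{24})\,\Gamma_{1}=\tfrac18\,V\,\Gamma_{1},\\
&V=WL_{88}^{-1}W-\Pi_{12}-\Pi_{14}.
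\end{split}
\end{equation}
The force between the mesons starts at second order,
\begin{equation}
\begin{split}
V={}&k_{12}^2+k_{34}^2+k_{14}^2+k_{23}^2-\{\Sigma_{12},\Sigma_{14}\}\\
&+\Pi_{12}+\Pi_{14}+O(k^3).
\end{split}
\end{equation}
The projected kernel has $V=-\Pi_{12}-\Pi_{14}$. It keeps the subtraction for graphs that it has discarded, so its only meson-meson interaction has the wrong sign. In neither version can the $D\bar D^*$ component alone establish binding.

\begin{table}[t]
\begin{tabular}{cc|c|ccc}
Ref. & & numerical & $M_{\rm th}$ & $2m_{D_{(s)}}$ & $m_{\eta_c}+m_{PS}$\\ \hline\hline
\cite{WEF} & $cq\bar q\bar c$ & 3916(74) & 3870 & 3604 & 2930\\
 & $cs\bar s\bar c$ & 4068(61) & 4080 & 3822 & --\\ \hline
\cite{HEF} & $cq\bar q\bar c$ & 3890(40) & 3871 & 3720 & 2940\\
 & $cs\bar s\bar c$ & 3980(40) & 4061 & 3874 & 3501
\end{tabular}
\caption{Published $1^{++}$ masses, the exact threshold solution~\eqref{eq:mass} and the two bounds in Eq.~\eqref{eq:barrier}, in MeV. Ref.~\cite{WEF} does not list the $s\bar s$ pseudoscalar.}\label{tab:results}
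\end{table}

Table~\ref{tab:results} shows that three of the four published masses agree with $M_{\rm th}$ within their errors. The fourth is lower by twice its error.

\medskip
\textbf{Result 3.} \emph{The condition that a spectral value of $\K$ equals one does not identify a four-quark state.}

\emph{(a) Take $\sigma_{13}=\xi$ and $M=M_{\rm th}-B$. A rank-one change of $\K$ produces a normalisable $D\bar D^*$ solution with binding energy $B$, and its norm can be brought arbitrarily close to}
\begin{equation}\label{eq:res}
1-\lambda_c=\frac{B^2}{B_0^2}+O(B^3),\quad \frac1{B_0^2}=\xi(1-\xi)\lambda_D'\lambda_{D^*}'.
\end{equation}

\emph{(b) Fix any partitioning and increase $M$ from zero. Unless a quark singularity is met first, the $1^+$ continuum reaches one at a mass}
\begin{equation}\label{eq:barrier}
M\le\min\{\,2m_D,\;m_{\eta_c}+m_\pi\,\}.
\end{equation}

Equation~\eqref{eq:res} is the Taylor expansion of Eq.~\eqref{eq:curve}, with the slopes taken at the meson masses. The operator $\delta\K=(1-\K)|\Gamma_n\rangle\langle\Gamma_n|$ satisfies $(\K+\delta\K)\Gamma_n=\Gamma_n$, and its norm tends to $1-\lambda_c$. This proves (a).

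For (b), Sec.~\ref{sec:weyl} shows that one on-shell pseudoscalar suffices. This occurs at the smallest of the masses
\begin{equation}
\frac{m_D}{\sigma_{13}},\quad\frac{m_D}{\sigma_{24}},\quad\frac{m_{\eta_c}}{\sigma_{14}},\quad\frac{m_\pi}{\sigma_{23}}.
\end{equation}
The bound follows from $\sigma_{13}+\sigma_{24}=\sigma_{14}+\sigma_{23}=1$. The pion mass enters for $I=0$ as well, because the kernel does not distinguish isospin.

Part (a) means that an error $\epsilon$ in the kernel can mimic a binding energy $B_0\sqrt\epsilon$. We can estimate $B_0$ from Table~\ref{tab:input}. The diquark kernel is half the meson kernel~\cite{CRP}, so $\lambda_D(m_S)=\lambda_{D^*}(m_A)=2$. Replacing the slopes by the corresponding chords gives $B_0\approx1.2$~GeV for both flavours in Ref.~\cite{WEF}. This is an estimate; it becomes a lower bound if the two-body curves are convex.

With this value, the error bar of $74$~MeV corresponds to $0.4\%$ in the eigenvalue, and resolving $5$~MeV would require an accuracy of $2\times10^{-5}$. The $cs\bar s\bar c$ binding energy of $80$~MeV in Ref.~\cite{HEF}, where $B_0\approx1.0$~GeV, corresponds to about $0.7\%$.

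Part (b) means that the complete kernel meets the eigenvalue condition at or below $2930$~MeV for the input of Ref.~\cite{WEF}. This is almost $1$~GeV below the quoted ground state. Even the $D\bar D^*$ curve alone crosses one at $3604$~MeV for the value $\sigma_{13}=1/2$ used there.

These crossings are not physical thresholds, since two pseudoscalars cannot couple to $1^+$. They mark a single meson pole reaching the integration contour. Their position depends on the $\sigma_i$, so restoring all kinematic variables does not remove the dependence on the partitioning. The next result separates them from true bound states.

\medskip
\textbf{Result 4.} \emph{Suppose $G_\beta=(1-\K_\beta)^{-1}$ exists for the seven two-cluster divisions. With $|\beta|$ the number of clusters, define}
\begin{equation}\label{eq:conn}
\begin{split}
\mathcal R&=\sum_{|\beta|=2}G_\beta-2\sum_{|\beta|=3}G_\beta+6,\\
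\mathcal I&=1-\mathcal R\,(1-\K).
\end{split}
\end{equation}
\emph{Then $\mathcal I$ is compact, and every normalisable solution of the BSE obeys $\Gamma=\mathcal I\,\Gamma$. At fixed $M$, the number of independent normalisable BSE solutions is finite. It is constant on every connected set of partitionings for which the $G_\beta$ exist.}

The proof is in the appendix. The two-meson amplitudes $\Gamma_n$ tend weakly to zero, so $\mathcal I\,\Gamma_n\to0$ and they can no longer imitate a bound state. As with any equation of Weinberg--van Winter type, null vectors of $\mathcal R$ can add spurious solutions. These are removed by testing the finite-dimensional solution space against Eq.~\eqref{eq:bse}. By Result~3(b), reaching the physical $D\bar D^*$ threshold requires an analytic continuation of Eq.~\eqref{eq:conn}, which we have not constructed.

\medskip
Finally, the complete equation can have solutions below threshold, and in one limit they can be found exactly. We use the Munczek-Nemirovsky interaction~\cite{MN},
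\begin{equation}
\mathcal D^{\mu\nu}(g)=(2\pi)^4\,\mG\,\delta^4(g)\,\delta^{\mu\nu},
\end{equation}
which lies outside (A1) and makes all equations algebraic. As is customary in this model we set $\ell_i=0$. We take all four quarks heavy and share the residual energy equally, $E_i=m_i+\varepsilon$. The static problem with an instantaneous kernel was studied in Ref.~\cite{PF}.

\medskip
\textbf{Result 5.} \emph{In this limit the lowest solution of the complete equation lies below the two-meson threshold by}
\begin{equation}\label{eq:MN}
B=2\sqrt{\mG/5}.
\end{equation}
\emph{It occurs for every spin state, including $1^{++}$, and its wave function has pure colour $\mathbf{\bar3}\otimes\mathbf3$.}

To derive this, write $S=S_+\Lambda_++S_-\Lambda_-$ with $\Lambda_\pm=(1\pm\gamma_4)/2$. The quark DSE, $S^{-1}=i\slashed p+m+\mG\gamma^\mu S\gamma^\mu$, becomes
\begin{equation}
1/S_\pm=m\mp E+\mG\,(S_\pm+3S_\mp).
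\end{equation}
For $m\to\infty$ one has $S_-\to0$. On the branch that is perturbative for $\varepsilon\to-\infty$, the variable $s=\sqrt{\mG}\,S_+$ is positive and
\begin{equation}\label{eq:eps}
\varepsilon=\sqrt{\mG}\,(s-1/s),\quad k_{ij}=s^2\,\gamma_i^\mu\gamma_j^\mu\,\Lambda_+^i\Lambda_+^j .
\end{equation}
The $\mu=4$ term leaves two positive-energy lines unchanged, and the spatial terms turn both into negative-energy lines. The only nonzero two-body eigenvalue is thus $s^2$, and the mesons lie at $s=1$, $\varepsilon=0$.

For the same reason, $\K$ is block triangular in the number of negative-energy lines. The diagonal block with one such line equals $s^2$ by Eq.~\eqref{eq:sum}. The blocks with two are $s^2c_{ij}$, and those with more vanish. None of these reaches one for $s<1$.

In the block with no negative-energy line, Eqs.~\eqref{eq:sum} and~\eqref{eq:squares} give
\begin{equation}
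1-\K=1-2s^2+\left(\tfrac54-\tfrac58c_{12}\right)s^4,
\end{equation}
independently of spin. For $\mathbf6\otimes\mathbf{\bar6}$ the bracket is $45/32$ and there is no real root. For $\mathbf{\bar3}\otimes\mathbf3$ the expression factorises into $(1-\tfrac54s^2)(1-\tfrac34s^2)$. The lowest root is $s^2=4/5$, and $B=-4\varepsilon$ gives Eq.~\eqref{eq:MN}. The wave function $S_1S_2S_3S_4\Gamma$ lies entirely in this block.

In this model $m_\rho^2=2\mG$~\cite{MN}, so $B=\sqrt{2/5}\,m_\rho\approx0.46$~GeV for $m_\rho=732$~MeV. The projection onto $\mC_{11}$ gives $1-2s^2+\tfrac54s^4>0$ and misses the state altogether. Diquark colour configurations are therefore not negligible in general.

This binding is an effect of the truncation. A gluon of zero momentum is a constant field, which couples to static quarks only through their total colour charge. For a singlet the sum of all graphs, crossed ones included, thus gives $B=0$. The effect resembles the ladder binding of diquarks~\cite{BRS}. It is relevant because the fits of Refs.~\cite{WEF,HEF} are anchored at large quark masses, although we have not determined its size for the Maris-Tandy interaction.

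\section{Conclusions}\label{sec:concl}

We have determined the continuum of the four-quark kernel without truncating the tensor basis or the kinematics. In the $X(3872)$ channel, an amplitude of pure $D\bar D^*$ form solves the complete equation asymptotically at exactly $m_D+m_{D^*}$, whatever the force between the mesons. A mass near threshold together with $D\bar D^*$ dominance is therefore not sufficient evidence for a four-quark state. This applies equally to the predicted $cs\bar s\bar c$ partner.

Any binding requires the colour-octet component. The compact kernel~\eqref{eq:conn} distinguishes bound states from the continuum, independently of the momentum partitioning. In the solvable heavy-quark limit the lowest solution has diquark colour and is bound only because crossed graphs are missing.

We have neither found nor excluded a resonance or virtual-state pole near the physical $D\bar D^*$ threshold. Deciding this requires continuing Eq.~\eqref{eq:conn} past the single-meson poles and the lower hadro-charmonium thresholds. A comparison with the isoscalar $X(3872)$ will also need $q\bar q$ annihilation, without which the $I=0$ and $I=1$ spectra coincide.

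\appendix

\section{Continuum and connected kernel}

We prove Results 1 and 4 by adapting the methods of Refs.~\cite{HVZ,GI}. Let $\mathcal A$ be the $C^*$-algebra generated by the identity, the colour matrices and the $k_{ij}$. A \emph{word} is a finite product of colour matrices, operators $k_{ij}$ and their adjoints. Linear combinations of words are dense in $\mathcal A$.

Joining $i$ and $j$ for each factor $k_{ij}$ or $k_{ij}^\dagger$ in a word $w$ divides the quarks into connected clusters $\pi(w)$. We write $\pi\le\beta$ if $\pi$ refines $\beta$, $\beta\wedge\gamma$ for the common refinement, and $\hat1$ for the division with a single cluster.

\emph{Connected words are compact.} Let $\pi(w)=\hat1$. By (A1) and (A2) we can approximate $w$ in norm by making $\mathcal D$ and the $S_i$ bounded and compactly supported. Choose three gluon lines that connect all four quarks. Momentum conservation fixes their momenta, and all other gluon momenta are integrated over compact sets. The integral kernel of $w$ is therefore bounded. It also has compact support, because each quark line contains a propagator and all momentum transfers are bounded. The approximating operator is thus Hilbert-Schmidt, and $w$ is compact.

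\emph{Separating clusters.} Let $U_t$ translate the clusters of $\beta$ by $t$ times distinct fixed vectors. It commutes with $k_{ij}$ when $i$ and $j$ are in the same cluster. Otherwise it shifts the argument of $\hat D(x_i-x_j)$ to infinity, so $U_t^\dagger k_{ij}U_t$ and its adjoint tend strongly to zero. Hence the strong limit
\begin{equation}
\rho_\beta(A)=\lim_{t\to\infty}U_t^\dagger AU_t
\end{equation}
defines a contractive unital homomorphism of $\mathcal A$. It keeps a word if $\pi(w)\le\beta$ and annihilates it otherwise. In particular $\rho_\beta(\K)=\K_\beta$ and $\rho_\gamma\rho_\beta=\rho_{\gamma\wedge\beta}$.

\emph{Connected parts.} The M\"obius coefficients $\mu_\beta=1,-1,2,-6$ for $|\beta|=1,2,3,4$ satisfy
\begin{equation}\label{eq:moeb}
\sum_{\beta\ge\pi}\mu_\beta=\delta_{\pi,\hat1}.
\end{equation}
For $|\pi|=2,3,4$ the sums are $1-1$, $1-3+2$ and $1-7+12-6$. The map $\sum_\beta\mu_\beta\rho_\beta$ therefore keeps exactly the connected words. By continuity it sends all of $\mathcal A$ to compact operators. Since $\rho_{\hat1}$ is the identity, $A\in\mathcal A$ is compact whenever $\rho_\gamma(A)=0$ for all $\gamma\ne\hat1$.

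\emph{Invertible cluster operators imply the Fredholm property.} Suppose $z-\K_\beta$ is invertible for all $|\beta|=2$. The inverses $G_\beta$ lie in $\mathcal A$, because a unital $C^*$-algebra contains the inverses of its invertible elements. Applying the homomorphisms shows that $G_\beta$ exists for all $\beta\neq\hat1$ and that $\rho_\gamma(G_\beta)=G_{\beta\wedge\gamma}$.

Set $\mathcal R=-\sum_{\beta\ne\hat1}\mu_\beta G_\beta$, and define $Y_\pi$ for $\pi\ne\hat1$ recursively by $G_\beta=\sum_{\pi\le\beta}Y_\pi$. For $\gamma\ne\hat1$, Eq.~\eqref{eq:moeb} gives
\begin{equation}
\sum_\beta\mu_\beta\,G_{\beta\wedge\gamma}=\sum_{\pi\le\gamma}Y_\pi\sum_{\beta\ge\pi}\mu_\beta=0 .
\end{equation}
The term $\beta=\hat1$ on the left is $G_\gamma$, so $\rho_\gamma(\mathcal R)=G_\gamma$. Every such $\rho_\gamma$ then annihilates $1-\mathcal R(z-\K)$ and $1-(z-\K)\mathcal R$. Both operators are compact, and $z-\K$ is Fredholm. For $z=1$ this proves the compactness of $\mathcal I$ in Eq.~\eqref{eq:conn} and the finiteness of the solution space.

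\emph{The converse.} If $z-\K$ is Fredholm, there is a bounded $A$ with $A(z-\K)=1+C$ and $C$ compact. Then
\begin{equation}
\|\Gamma\|\le\|A\|\,\|(z-\K)U_t\Gamma\|+\|CU_t\Gamma\|.
\end{equation}
For $\beta\ne\hat1$, $U_t\Gamma$ tends weakly to zero, so the limit gives $\|\Gamma\|\le\|A\|\,\|(z-\K_\beta)\Gamma\|$. The same argument applies to the adjoint. Hence $z-\K_\beta$ is invertible, which proves the first statement of Result~1.

\emph{Two-pair spectra.} For the topology $aa'$, diagonalise $c_a$ and fix $Q$. Then $1-\K_\beta=(1-ck_a)\otimes(1-ck_{a'})$. The spectrum of a tensor product of bounded Hilbert-space operators is the set of products of their spectral values~\cite{BP}. The kernel is norm-continuous in $Q$ and vanishes at infinity, so its full spectrum is the union over $Q$ together with zero. Zero is already included, because the two-body operators are compact. This gives Eq.~\eqref{eq:ess}.

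\emph{Independence of the partitioning.} Following Ref.~\cite{CT}, replace $E_i$ by $E_i+w_i$ with small complex $w_i$ and $\sum_iw_i=0$. By (A2), $1-\K(w)$ is an analytic family of Fredholm operators. Let $N$ be the dimension of its null space at $w=0$. Eliminating a complement of that null space reduces the BSE near $w=0$ to a finite analytic matrix with $N$ columns, which vanishes at $w=0$.

Imaginary $w$ translates the real momenta $\ell_i$. This translation is unitary and commutes with every $D_{ij}$, so the null space keeps the dimension $N$. The matrix therefore vanishes for all small imaginary $w$, and by analyticity for all small $w$. Thus $N$ is locally constant, which completes the proof of Result~4. Applied to $\lambda-k_{ij}$ with $\lambda\ne0$, the same argument shows that the two-body eigenvalues depend only on $E_i+E_j$.

\end{document}
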